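# A short proof of the Dutkay–Jorgensen–Silvestrov decomposition of wavelet representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay, Jorgensen and Silvestrov proved that the wavelet representation of a quadrature mirror filter is a direct integral of irreducible representations over a fundamental domain for the solenoid shift. We give a shorter proof, with an explicit fundamental domain. After multiplication by a geometric factor, the Radon–Nikodym weights tend to zero at both ends of almost every orbit, and we select the last point where they are largest. Irreducibility follows from a single rank-one projection. A final section shows that the argument needs neither the ergodic theorem nor integrability of the logarithm of the filter, and determines when a fundamental domain exists without ergodicity.

## 1. The theorem

### Standing assumptions

Let $X$ be a compact metric space and $r:X\to X$ a finite-to-one Borel surjection. Let $\mu$ be a *strongly invariant* Borel probability measure:

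$$\int f\,d\mu=\int\frac1{\#r^{-1}(x)}\sum_{r(y)=x}f(y)\,d\mu(x)\qquad(f\ge0\text{ Borel}).\tag{1}$$

Let $m:X\to\mathbb C$ be a *non-singular quadrature mirror filter*. This means that $m$ is Borel, that $m\neq0$ a.e., and that

$$w:=|m|^2$$

has average $1$ on every fibre $r^{-1}(x)$. Applying (1) to $f\circ r$ and to $w\cdot(f\circ r)$ gives

$$\int f\circ r\,d\mu=\int f\,d\mu=\int w\cdot(f\circ r)\,d\mu.\tag{2}$$

In particular, $r$ preserves $\mu$ and $\int w\,d\mu=1$.

### The wavelet representation

We write the solenoid and its shift with two-sided indices:

$$\Omega=\{z=(z_n)_{n\in\mathbb Z}\in X^{\mathbb Z}: r(z_n)=z_{n+1}\text{ for all }n\},\qquad (Tz)_n=z_{n+1}.$$

Put $W(y)=w(y)/\#r^{-1}(r(y))$. Let $P_x$ be the probability measure on $\{z:z_0=x\}$ given by

$$P_x\{z_{-1}=y_1,\dots,z_{-n}=y_n\}=W(y_1)\cdots W(y_n)$$

whenever $r(y_1)=x$ and $r(y_{j+1})=y_j$. Set $\nu=\int P_x\,d\mu(x)$, so that $z_0$ has law $\mu$ under $\nu$.

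The *wavelet representation* of $m$, in the solenoid realization of Dutkay and Jorgensen [DJ], is

$$\mathcal H=L^2(\Omega,\nu),\qquad (U\xi)(z)=m(z_0)\,\xi(Tz),\qquad(\pi(f)\xi)(z)=f(z_0)\,\xi(z)\quad(f\in L^\infty(X,\mu)).$$

A *fundamental domain* is a measurable set $F$ whose translates $T^nF$, $n\in\mathbb Z$, partition $\Omega$ up to $\nu$-null sets.

### The components

Let $\Omega_0=\{z:m(z_n)\ne0\text{ for all }n\}$. This set is $T$-invariant, and Step 1 below shows that it is conull. On $\Omega_0$ define positive weights $w_n$, $n\in\mathbb Z$, by

$$w_0=1,\qquad w_{n+1}(z)=w(z_n)\,w_n(z).$$

Thus $w_n(z)=w(z_0)\cdots w(z_{n-1})$ and $w_{-n}(z)=1/(w(z_{-1})\cdots w(z_{-n}))$ for $n\geq 1$. These weights satisfy

$$w_{n+k}(z)=w_k(z)\,w_n(T^kz)\qquad(n,k\in\mathbb Z).\tag{3}$$

For $z\in\Omega_0$, let $\mathcal H_z$ be the Hilbert space of sequences $\eta=(\eta_n)_{n\in\mathbb Z}$ with $\|\eta\|^2=\sum_n|\eta_n|^2w_n(z)<\infty$. For bounded Borel $f$, put

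$$(U_z\eta)_n=m(z_n)\,\eta_{n+1},\qquad(\pi_z(f)\eta)_n=f(z_n)\,\eta_n.$$

The standard orthogonal basis $(\delta_n)$ satisfies $U_z\delta_{n+1}=m(z_n)\delta_n$ and $\|\delta_{n+1}\|=|m(z_n)|\,\|\delta_n\|$, so $U_z$ is unitary. Also $U_z\pi_z(f)=\pi_z(f\circ r)U_z$, because $r(z_n)=z_{n+1}$. A section of the field $(\mathcal H_z)$ is measurable when all its coordinates are.

In [DJS] the point $z$ is written $(z_0,z_{-1},z_{-2},\dots)$, and our $m,\Omega,T,\nu,w_n$ are called $m_0,X_\infty,r_\infty,\mu_\infty,|\tilde m_n|^2$.

### Statement

For $0<b<1$, define the Borel set

$$F_b=\{z\in\Omega_0:\ w_n(z)\le b^n\text{ for all }n<0,\quad w_n(z)<b^n\text{ for all }n>0\}.$$

**Theorem 1.** *Suppose that $r$ is ergodic, that $|m|$ is not a.e. equal to $1$, and that $\log w\in L^1(\mu)$. Then $a:=\int\log w\,d\mu<0$. For any $b\in(e^a,1)$, the set $F=F_b$ has the following properties.*

*(i) $F$ is a fundamental domain.*

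*(ii) There is a unitary equivalence*

$$[\mathcal H,U,\pi]\cong\int_F^\oplus[\mathcal H_z,U_z,\pi_z]\,d\nu(z).$$

*(iii) $[\mathcal H_z,U_z,\pi_z]$ is irreducible for every $z\in F$.*

This is the main theorem of [DJS] (Theorem 3.3 there), with a formula for $F$ and with "every $z$" in place of "almost every $z$".

## 2. Previous work and what is new

Lim, Packer and Taylor [LPT] used wavelet sets to decompose the classical wavelet representation on $L^2(\mathbb R^d)$. Under the hypotheses of Theorem 1, Dutkay and Silvestrov [DS] proved that the wavelet representation is reducible. Dutkay, Jorgensen and Silvestrov [DJS] then obtained the full decomposition, answering a question of Packer. Theirs is the only published proof that I know.

The main difficulty is (i). The proof in [DJS] first uses Jensen's inequality and Birkhoff's theorem to show that $w_n$ decays exponentially as $n\to+\infty$. It then takes a set of uniform decay from Egorov's theorem and computes the laws of the backward coordinates. The Borel–Cantelli lemma shows that the past of an orbit visits this set finitely often, and a second use of ergodicity shows that the orbit does visit it. The fundamental domain is a difference of two nested sets built from these visits.

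One could instead pass from forward decay to (i) by quoting Hopf's decomposition and his criterion for dissipativity [A, Chapter 1]. That leaves the construction of the domain to those theorems. The proof below uses neither of them.

There are two new steps.

1. **The fundamental domain.** Selecting the heaviest point of each orbit is a known device; see Kaimanovich [K, Theorem 19]. It requires control of the weights at both ends of the orbit, whereas Birkhoff's theorem for $r$ controls only the forward end. We maximize $b^{-n}w_n$ instead of $w_n$. The factor $b^{-n}$ preserves the forward decay, and it makes backward decay immediate from $\int w_n\,d\nu=1$. One geometric series thus replaces Egorov's theorem, the auxiliary set, the estimate of visits and the second use of ergodicity.

2. **Irreducibility.** The proof in [DJS] uses a theorem on maximal abelian algebras to show that the operators $\pi_z(f)$ form one. That conclusion requires all coordinates $z_n$ to be distinct. We need just one coordinate that is not repeated, and the disjointness of the translates of $F$ supplies it.

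The opening use of Jensen's inequality and Birkhoff's theorem comes from [DS, DJS], and the unitary in Step 3 is the one in [DJS]. The change of variables in Step 1 is also known [DJS, Lemma 2.7]; we prove it from the definitions. No lemma of [DS] or [DJS] is assumed.

## 3. Proof of Theorem 1

### Step 1. Change of variables

Comparing values on cylinder sets gives $P_x=\sum_{r(y)=x}W(y)\,T_*P_y$. Let $\xi\ge0$ be Borel, and apply (1) to $f(y)=w(y)\int\xi\circ T\,dP_y$. This gives

$$\int\xi\,d\nu=\int w(z_0)\,\xi(Tz)\,d\nu(z).\tag{4}$$

In particular, $\nu(TE)=\int_Ew(z_0)\,d\nu$ for Borel $E$. Since $w(z_0)>0$ a.e., both $T$ and $T^{-1}$ preserve null sets. Hence $\Omega_0$ is conull.

By (3) and (4), the integral $\int w_n\cdot(\xi\circ T^n)\,d\nu$ does not change when $n$ is replaced by $n+1$. Therefore

$$\int\xi\,d\nu=\int w_n\cdot(\xi\circ T^n)\,d\nu\qquad(n\in\mathbb Z).\tag{5}$$

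Taking $\xi=1$ gives $\int w_n\,d\nu=1$.

### Step 2. The fundamental domain

Since $\int w\,d\mu=1$ and $w$ is not a.e. equal to $1$, the strict Jensen inequality gives $a<0$. Fix $b\in(e^a,1)$ and put $c_n=b^{-n}w_n>0$.

As $n\to+\infty$, Birkhoff's theorem gives

$$\frac1n\log c_n(z)=\frac1n\sum_{j=0}^{n-1}\log w(r^jz_0)-\log b\ \longrightarrow\ a-\log b<0\quad\text{a.e.}$$

In the other direction,

$$\int\sum_{n\ge1}c_{-n}\,d\nu=\sum_{n\ge1}b^n<\infty.\tag{6}$$

So for a.e. $z$, the positive sequence $(c_n(z))_{n\in\mathbb Z}$ tends to $0$ at both ends. It therefore attains its maximum, and there is a last index at which it does so.

By (3), $c_n(T^kz)=c_{n+k}(z)/c_k(z)$. Hence $T^kz\in F_b$ exactly when $k$ is the last index at which $(c_n(z))$ attains its maximum. Every $z\in\Omega_0$ has at most one such $k$, and almost every $z$ has one. Thus the translates of $F=F_b$ are pairwise disjoint and their union is conull. This proves (i).

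### Step 3. The direct integral

By (5), the map $\xi\mapsto\xi\circ T^n$ is a unitary from $L^2(T^nF,\nu)$ onto $L^2(F,w_n\,d\nu)$. Its inverse is composition with $T^{-n}$. Therefore

$$\mathcal H=\bigoplus_{n\in\mathbb Z}L^2(T^nF,\nu)\ \cong\ \bigoplus_{n\in\mathbb Z}L^2(F,w_n\,d\nu)=\int_F^\oplus\mathcal H_z\,d\nu(z),$$

where the last equality interchanges a sum and an integral of non-negative terms. The resulting unitary is $(\Psi\xi)(z)=(\xi(T^nz))_{n\in\mathbb Z}$. The identities

$$(U\xi)(T^nz)=m(z_n)\,\xi(T^{n+1}z),\qquad(\pi(f)\xi)(T^nz)=f(z_n)\,\xi(T^nz)$$

say that $\Psi$ carries $U$ to $\int_F^\oplus U_z\,d\nu$ and $\pi(f)$ to $\int_F^\oplus\pi_z(f)\,d\nu$. In particular, the latter operator depends only on the class of $f$ in $L^\infty(X,\mu)$. This proves (ii).

### Step 4. Irreducibility

Let $z\in F$. Some coordinate $z_k$ is not periodic under $r$. Otherwise all coordinates would lie on one cycle, of length $p$ say, and $T^pz=z$ would contradict $F\cap T^pF=\emptyset$.

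A non-periodic point cannot occur twice in $(z_n)$. So $\pi_z(\mathbf 1_{\{z_k\}})$ is the projection onto $\mathbb C\delta_k$.

Let $A$ be a bounded operator commuting with $U_z$ and all $\pi_z(f)$. It commutes with this projection, so $A\delta_k=\lambda\delta_k$ for some $\lambda\in\mathbb C$. Then $AU_z^j\delta_k=\lambda U_z^j\delta_k$ for all $j\in\mathbb Z$. Since $U_z^j\delta_k$ is a non-zero multiple of $\delta_{k-j}$, we get $A=\lambda I$. This proves (iii) and completes the proof of Theorem 1. $\qquad\blacksquare$

**Remarks.** The components remain irreducible if only continuous $f$ are allowed. Indeed, if $f_j(x)=\max(0,1-j\,d(x,z_k))$, then $\pi_z(f_j)$ converges strongly to the projection used above.

The proof of [DJS, Lemma 3.4] asserts that the $\pi_z(f)$ form a maximal abelian algebra whenever $z$ is not $T$-periodic. In fact further points must be discarded for that argument. For the doubling map on $\mathbb R/\mathbb Z$ and a filter without zeros, the point $z_n=2^n\bmod 1$ is not $T$-periodic, yet $z_n=0$ for all $n\ge0$. Step 4 covers such points as well.

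## 4. Removing the ergodic theorem and weakening the hypotheses

This section is not needed for Theorem 1. It shows that the one use of Birkhoff's theorem can be replaced by a few lines of monotone convergence. The argument is a multiplicative form of Loynes's monotone scheme in queueing theory [L], in the spirit of Garsia's proof of the maximal ergodic theorem [G].

**Lemma 2.** *Let $r$ preserve a finite measure $\rho$, and let $v\in L^1(\rho)$ be positive a.e. Put $v_0=1$ and $v_n=\prod_{j=0}^{n-1}v\circ r^j$. If $\sum_{n\ge0}v_n=\infty$ a.e., then $\int\log v\,d\rho\ge0$.*

*Proof.* The sums $S_k=v_0+\dots+v_k\geq1$ increase to $\infty$ and satisfy $S_{k+1}=1+v\cdot(S_k\circ r)$. Since $0\le\log S_{k+1}\le v+\log (S_k\circ r)$, each $\log S_k$ is integrable by induction. By invariance of $\rho$,

$$0\le\int\log S_{k+1}\,d\rho-\int\log (S_k\circ r)\,d\rho=\int\log\Big(v+\frac1{S_k\circ r}\Big)\,d\rho.$$

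The last integrand is at most $v$ and decreases to $\log v$. Monotone convergence gives the claim. $\blacksquare$

Call a Borel set $E\subset X$ *invariant* if $r^{-1}E=E$ up to a $\mu$-null set. For $0<b<1$, the set

$$D_b=\Big\{x:\sum_{n\ge1}b^{-n}\,w(x)w(rx)\cdots w(r^{n-1}x)=\infty\Big\}$$

is invariant, because $0<w<\infty$ a.e. Lemma 2, with $\rho=\mu|_E$ and $v=w/b$, gives

$$\int_E\log w\,d\mu\ge\mu(E)\log b\qquad\text{for every invariant }E\subset D_b.\tag{7}$$

In the setting of Theorem 1 we have $a<\log b$, so (7) excludes $\mu(D_b)=1$. By ergodicity $\mu(D_b)=0$, and hence $c_n\to0$ a.e. as $n\to+\infty$. This is all that Step 2 took from Birkhoff's theorem.

The same inequality gives an exact criterion.

**Theorem 3.** *Under the standing assumptions of Section 1 alone, a fundamental domain exists if and only if there is no invariant set of positive measure on which $|m|=1$ a.e. In that case a fundamental domain $F\subset\Omega_0$ can be chosen so that (ii) and (iii) of Theorem 1 hold.*

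*Proof.* Suppose there is no such set. Choose $b_k\in(0,1)$ with $b_k\uparrow1$, and let $E=\bigcap_kD_{b_k}$. This set is invariant. By (7) we have $\int_E\log w\,d\mu\ge0$, and by (2) we have $\int_Ew\,d\mu=\mu(E)$. Hence

$$\int_E(w-1-\log w)\,d\mu\le0.$$

The integrand is non-negative and vanishes only where $w=1$. So $w=1$ a.e. on $E$, and therefore $\mu(E)=0$.

Thus for a.e. $z$ there is a $k$ such that $b_k^{-n}w_n(z)\to0$ as $n\to+\infty$. By (6), which holds for every $b\in(0,1)$, the same is true a.e. as $n\to-\infty$. By the last paragraph of Step 2, each union $Y_k=\bigcup_nT^nF_{b_k}$ is disjoint, and the $T$-invariant sets $Y_k$ together cover almost all of $\Omega$. Put

$$F=\bigcup_k\Big(F_{b_k}\setminus\bigcup_{j<k}Y_j\Big).$$

The translates of $F$ are pairwise disjoint and have conull union. Steps 3 and 4 use nothing else about $F$, so (ii) and (iii) hold.

Conversely, suppose $w=1$ a.e. on an invariant set $E$ with $\mu(E)>0$. The set $B=\{z:z_0\in E\}$ is $T$-invariant up to a null set, and by (4) the map $T$ preserves $\nu|_B$. If $F$ were a fundamental domain, the infinitely many sets $B\cap T^nF$ would have equal measures with sum $\mu(E)\in(0,1]$. This is impossible. $\blacksquare$

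Theorem 3 is not in [DJS]. Its measure-theoretic content is close to the recurrence theory of non-singular endomorphisms developed by Silva and Thieullen [ST], and I claim no priority for that part.

## References

[A] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, Mathematical Surveys and Monographs 50, Amer. Math. Soc., 1997.

[DJ] D. E. Dutkay and P. E. T. Jorgensen, Martingales, endomorphisms, and covariant systems of operators in Hilbert space, *J. Operator Theory* 58 (2007), 269–310.

[DJS] D. E. Dutkay, P. E. T. Jorgensen and S. Silvestrov, Decomposition of wavelet representations and Martin boundaries, *J. Funct. Anal.* 262 (2012), 1043–1061. Numbering and comments refer to arXiv:1105.3442.

[DS] D. E. Dutkay and S. Silvestrov, Reducibility of the wavelet representation associated to the Cantor set, *Proc. Amer. Math. Soc.* 139 (2011); arXiv:1008.4349.

[G] A. M. Garsia, A simple proof of E. Hopf's maximal ergodic theorem, *J. Math. Mech.* 14 (1965), 381–382.

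[K] V. A. Kaimanovich, Hopf decomposition and horospheric limit sets, *Ann. Acad. Sci. Fenn. Math.* 35 (2010). Numbering refers to arXiv:0807.0995.

[L] R. M. Loynes, The stability of a queue with non-independent inter-arrival and service times, *Proc. Cambridge Philos. Soc.* 58 (1962), 497–520.

[LPT] L.-H. Lim, J. A. Packer and K. F. Taylor, A direct integral decomposition of the wavelet representation, *Proc. Amer. Math. Soc.* 129 (2001), 3057–3067.

[ST] C. E. Silva and P. Thieullen, The subadditive ergodic theorem and recurrence properties of Markovian transformations, *J. Math. Anal. Appl.* 154 (1991), 83–99.
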